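\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Sh}{\widehat{S}}

\begin{document}

\title{Manolescu correction terms of Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the Manolescu correction terms of a Dehn surgery depend on the slope. For a knot in an arbitrary homology sphere, the terms of two surgeries interlace. For a knot in an integral $L$-space, we prove a formula covering all rational slopes and all spin structures. This extends Lin's theorem on even surgeries and confirms his prediction for odd ones. For knots in the three-sphere, we determine exactly which triples of correction terms occur.
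\end{abstract}

\maketitle

To a spin rational homology sphere, $\Pin$-equivariant Seiberg--Witten theory assigns the \textit{Manolescu correction terms} $\alpha\geq\beta\geq\gamma$ \cite{Man3}. They are invariants of spin rational homology cobordism, as is the correction term $\delta$ of the $S^1$-equivariant theory. The behavior of $\delta$ under surgery on a knot in $S^3$ is described by the formula of Ni and Wu \cite{NW}. This paper concerns the corresponding problem for $\alpha$, $\beta$ and $\gamma$.

The problem was taken up by Lin \cite{Lin1} for $Y'=Y_{1/m}(K)$, where $Y$ is an \textit{integral $L$-space}, that is, a homology sphere with vanishing reduced Floer homology. His main theorem says that if $m>0$ is even, then $\alpha(Y')=\beta(Y')=\delta(Y)$, and $\gamma(Y')$ is $\delta(Y')$ or $\delta(Y')-1$, as parity dictates. For odd $m$ he showed that the terms depend only on the sign of $m$, with one exception. When $K$ has Arf invariant one, he predicted this for the third term but left it open. Lin works in monopole Floer homology, while we use Manolescu's spectra; the two theories were identified by Pandit \cite{Pan}.

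Since then, Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ} have treated all rational slopes in involutive Heegaard Floer homology. Their results concern the invariants $\underline d$ and $\overline d$, and are the model for Theorem \ref{Lspace} below. Ue \cite{Ue} has used spin orbifolds to study the $K$-theoretic invariant $\kappa$ of rational surgeries.

\medskip
Let $K$ be a knot in a homology sphere $Y$. Its exterior has two spin structures. One of them, $\spin_0$, extends over $Y_{p/q}(K)$ exactly when $p+q$ is odd. The other, $\spin_1$, extends exactly when $q$ is odd. Fix one of them, call it $\spin$, and let $O$ denote the unknot. For a slope $r\neq0$ over which $\spin$ extends, set
\[
\alpha_r=\alpha(Y_r(K),\spin)-\delta(S^3_r(O),\spin).
\]
Define $\beta_r$, $\gamma_r$ and $\delta_r$ by subtracting the same lens space term, which vanishes for $r=1/m$. Our first result removes both the $L$-space hypothesis and the restriction on the slope from Lin's theorem. We call a class in $HF^-$ \textit{even} if its degree agrees modulo $2$ with that of the non-torsion classes.

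\begin{thm}\label{general}
Let $Y$ be any homology sphere. Suppose $\spin$ extends over the nonzero slopes $r,s\in\mathbb Q\cup\{\infty\}$, and $1/r>1/s$. Then
\[
\alpha_s\geq\alpha_r\geq\beta_s\geq\beta_r\geq\gamma_s\geq\gamma_r,
\]
and these six numbers are integers of the same parity. Let $w$ be the largest integer of that parity with $w\leq\min\{\gamma_s,\delta_r\}$. If $t\geq0$ is an integer such that $U^{2t}$ kills the even torsion of $HF^-(Y_s(K),\spin)$, then
\[
w-2t\leq\gamma_r\leq w.
\]
\end{thm}

Lin's theorem is the case in which $s=\infty$, $r=1/m$ and $Y$ is an $L$-space. The error term $2t$ cannot be dropped (Example \ref{sharp}). One consequence is that the prediction above holds eventually in every homology sphere.

\begin{cor}\label{eventual}
For any knot $K$ in any homology sphere $Y$, the Manolescu correction terms of $Y_{1/m}(K)$ depend only on the sign and parity of $m$ once $|m|$ is large.
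\end{cor}

In an $L$-space we can describe the dependence on the slope completely. Below, $V_k(K)$ are the invariants of \cite{NW}, and $k(r)$ is the integer nearest to $r/2$. Local equivalence is defined in Section \ref{review}. Locally equivalent manifolds have the same correction terms, even after connected sum with any third manifold.

\begin{thm}\label{Lspace}
Let $K$ be a knot in an integral $L$-space $Y$.
\begin{enumerate}
\item For $\spin_0$ and $r>0$ we have $\alpha_r=\beta_r=\delta(Y)$, and $\gamma_r$ is whichever of $\delta_r$ and $\delta_r-1$ has the parity of $\delta(Y)$. If $Y=S^3$, then
\[
(\alpha_r,\beta_r,\gamma_r)=\big(0,\,0,\,-2\lceil V_{k(r)}(K)/2\rceil\big).
\]
\item For $\spin_1$ there are integers $\theta_0\geq\theta_1\geq\theta_2\geq\theta_3$, depending only on $K$, such that
\[
(\alpha_r,\beta_r,\gamma_r)=
\begin{cases}
(\theta_0,\theta_1,\theta_2)&\text{if }r<0,\\
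(\theta_1,\theta_2,\theta_3)&\text{if }r>0.
\end{cases}
\]
\item For $r>0$, consider the local equivalence class of $(Y_r(K),\spin)$, shifted by the lens space term. It depends only on $K$ if $\spin=\spin_1$, and only on $K$ and $k(r)$ if $\spin=\spin_0$.
\end{enumerate}
\end{thm}

Orientation reversal gives the versions of (1) and (3) for negative slopes. Part (2) proves Lin's prediction. It also relates surgeries of opposite signs: for instance, $\alpha(S^3_1(K))=\beta(S^3_{-1}(K))$ for every knot. This refines the sign constraint in \cite[Theorem 2]{Lin1} as follows.

\begin{cor}\label{order}
If $K\subset S^3$ has concordance order two and $m>0$ is odd, then $\beta(S^3_{1/m}(K))=-\alpha(S^3_{1/m}(K))\leq0$.
\end{cor}

It remains to ask which triples occur for knots in $S^3$. For $\spin_0$ and $r>0$ they are the triples $(0,0,-2n)$ with $n\geq0$, all of which are realized by two-strand torus knots. For $\spin_1$ we have the following.

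\begin{thm}\label{geography}
A triple of integers $A\geq B\geq C$ equals $(\alpha,\beta,\gamma)(S^3_1(K))$ for some knot $K$ if and only if $A\equiv B\equiv C\pmod 2$ and $C\leq0$. Consequently, every ordered triple of integers of equal parity is realized by $(+1)$- or $(-1)$-surgery on a knot in $S^3$.
\end{thm}

The motivation in \cite{Lin1} was to decide whether every homology sphere is homology cobordant to a surgery on a knot in $S^3$. Nozaki, Sato and Taniguchi \cite{NST} showed with instantons that the answer is no. By Theorem \ref{geography}, the triple $(\alpha,\beta,\gamma)$ alone can never detect this.

The proofs use no exact triangle in the $\Pin$ theory. Two Dehn fillings are joined by a definite cobordism with an extra lens space end, as in \cite{FF,Ue}, and this gives maps in both directions. The main step is to show that one of them vanishes $S^1$-equivariantly, so that it can be divided by the class $Q\in H^1(B\Pin;\Z/2)$. Our results concern chains modulo two, and we do not prove Theorem \ref{Lspace}(3) for spectra. We also do not determine the joint range of $\alpha,\beta,\gamma$ and $\delta$ on odd surgeries.

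\vspace{0.3cm}
\textit{Organization of the paper. }Section \ref{review} lists the properties of Floer complexes that we use, and Section \ref{gysin} contains the algebra. In Section \ref{fillings} we construct maps between Dehn fillings and prove Theorem \ref{general}. Theorem \ref{Lspace} is proved in Section \ref{Lsection}, and Theorem \ref{geography} in Section \ref{examples}.

\section{A review of equivariant Floer complexes}\label{review}

Let $\F=\Z/2$ and $G=\Pin$. For $H=S^1$ or $G$, let $\D_H$ be the derived category of differential graded modules over $C_*(H;\F)$. We write $\Hom_H$ for morphisms of all degrees, and $C[k]$ for $C$ with degrees raised by $k\in\mathbb Q$. Tensor products are over $\F$, with the diagonal action. An object with one-dimensional homology is a shift of $\F$; this applies to the reduced chains of a representation sphere.

For a spin$^c$ rational homology sphere $Y$, the reduced chains of Manolescu's spectrum \cite{Man1,Man3} define an object $C(Y)$ of $\D_{S^1}$. It lifts to $\D_G$ when $Y$ is spin. Its dual is $C(\bar Y)$, where the bar denotes orientation reversal. A \textit{Floer complex} is a shift of a tensor product of such objects. Set
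\[
\Mh(C)=\Hom_{S^1}(\F,C),\qquad \Sh(C)=\Hom_G(\F,C).
\]
These are modules over $\F[U]$ and $\mathcal R=\F[V,Q]/(Q^3)$ respectively. The degrees of $U,V,Q$ are $-2,-4,-1$, and $V$ restricts to $U^2$. For $C=C(Y)$ they are the Borel cohomology groups of the spectrum of $\bar Y$, with degrees negated.

By \cite{LM,KLT,CGH}, with \cite{CG,Ram} for the gradings, $\Mh(C(Y))\cong HF^-(Y)$ as graded modules. Here the generator of $HF^-(S^3)$ is placed in degree zero. We need no naturality of this isomorphism. In particular, $C(Y)\cong\F[2\delta(Y)]$ when $Y$ is an $L$-space.

The module $\Mh(C)$ has rank one, and $2\delta$ is the top degree of a non-torsion class. The localization $V^{-1}\Sh(C)$ is free over $V^{-1}\mathcal R$ on one homogeneous generator $e$. A homogeneous class in $\Sh(C)$ has \textit{type} $i\in\{0,1,2\}$ if it localizes to $Q^iV^ke$ for some $k$. Under duality, the definitions of \cite{Man3} say that the top degrees of classes of types $0$, $1$, $2$ are
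\begin{equation}\label{defs}
2\gamma,\qquad 2\beta-1,\qquad 2\alpha-2 .
\end{equation}
Orientation reversal takes $(\alpha,\beta,\gamma,\delta)$ to $(-\gamma,-\beta,-\alpha,-\delta)$.

\medskip
Let $W$ be a connected spin$^c$ cobordism with $b_1(W)=0$ between disjoint unions of rational homology spheres. Its Bauer--Furuta invariant \cite{Man1,KLS} gives a morphism in $\D_{S^1}$ between the tensor products of the complexes of its ends, of degree
\begin{equation}\label{degree}
\tfrac14\big(c_1^2-\mathrm{sign}(W)\big)-b^+(W).
\end{equation}
These morphisms have the following properties.
\begin{enumerate}
\item[(P1)] Gluing along one boundary component corresponds to composition (\cite{Man2} and \cite[Theorem 1.5]{KLS}).
\item[(P2)] If $b^+=0$, the map on $U^{-1}\Mh$ is an isomorphism.
\item[(P3)] If $W$ is spin, the morphism lifts to $\D_G$. On $V^{-1}\Sh$ it sends a generator to $Q^{b^+}$ times a generator.
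\item[(P4)] Charge conjugation identifies the spectra, and the maps, of conjugate spin$^c$ structures. It reverses the circle action.
\end{enumerate}
Properties (P2) and (P3) follow by localization, since on $S^1$-fixed sets the map is induced by a linear inclusion with cokernel $H^+(W)$; see \cite{Man1,Man3,Sto2}. Property (P4) is a symmetry of the equations.

\begin{lemma}\label{algebra}
Let $A$ and $C$ be Floer complexes. Then $\Hom_{S^1}(A,C)$ vanishes in sufficiently high degrees. Moreover, every graded $\F[U]$-linear endomorphism of the Borel cohomology $\Hom_{S^1}(A,\F)$ is precomposition with an endomorphism of $A$ in $\D_{S^1}$.
\end{lemma}
\begin{proof}
A Floer complex has finite-dimensional homology, so it is a finite extension of shifts of $\F$. As $\Hom_{S^1}(\F,\F)=\F[U]$, the first claim follows. For the same reason, taking Borel cochains is a fully faithful contravariant functor from such objects to the derived category of $\F[U]$. Over a graded principal ideal domain, every differential graded module is equivalent to a two-step free resolution of its cohomology. Endomorphisms lift to resolutions.
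\end{proof}

\section{The Gysin exact sequence and interlacing}\label{gysin}

Let $\tilde{\mathbb R}$ be the sign representation of $G$. The cofibration $(G/S^1)_+\to S^0\to S^{\tilde{\mathbb R}}$ gives, for all $A$ and $C$ in $\D_G$, the exact sequence
\begin{equation}\label{Gysin}
\Hom_G(A,C)\xrightarrow{\ Q\ }\Hom_G(A,C)\xrightarrow{\ \res\ }\Hom_{S^1}(A,C).
\end{equation}
Take $A=\F$ and localize. It follows that a homogeneous class in $\Sh(C)$ has non-torsion restriction exactly when it has type $0$. In particular $\gamma\leq\delta$.

A degree zero morphism $C\to C'$ in $\D_G$ is \textit{local} if it induces an isomorphism on $U^{-1}\Mh$. Equivalently, it preserves types. We then write $C\leq C'$, and each of $\alpha,\beta,\gamma,\delta$ is at least as large for $C'$ as for $C$. If also $C'\leq C$, the complexes are \textit{locally equivalent}, written $C\sim C'$. This is a Borel version of Stoffregen's chain local equivalence \cite{Sto1}. Tensor products and duals of local maps are local. Applying (P3) to the $1$-handle cobordism and its reverse gives $C(Y\#Y')\sim C(Y)\otimes C(Y')$.

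\begin{defn}
A \textit{linked pair} consists of a local map $f:C\to C'$ and a morphism $g:C'\to C$ in $\D_G$, of degree $-1$, that takes classes of type $0$ to classes of type $1$. We write $C\prec C'$ if there is a linked pair with $\res(gf)=0$.
\end{defn}

In the next two lemmas, primes indicate the invariants of $C'$.

\begin{lemma}\label{interlace}
If $C\prec C'$, then $\alpha'\geq\alpha\geq\beta'\geq\beta\geq\gamma'\geq\gamma$, and these numbers agree modulo $2$. Let $w$ be the largest element of $\gamma'+2\Z$ with $w\leq\min\{\gamma',\delta\}$. If $U^{2t}$ kills the even torsion of $\Mh(C')$, then $w-2t\leq\gamma\leq w$.
\end{lemma}
\begin{proof}
The map $f$ preserves degrees and types. The map $g$ lowers degrees by one and takes type $i$ to type $i+1$ for $i=0,1$. By (\ref{defs}) this proves the first claim; compare \cite[Theorem 5]{Lin2}. Since $\gamma\leq\delta$, we also get $\gamma\leq w$.

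Choose $x\in\Sh(C')$ of type $0$ and a non-torsion $z\in\Mh(C)$, both of degree $2w$. The classes $\res(x)$ and $fz$ are non-torsion of the same degree, so their difference is even torsion. Hence $\res(V^tx)=f(U^{2t}z)$, and so $\res(gV^tx)=0$. By (\ref{Gysin}), $gV^tx=Qy$ for some $y\in\Sh(C)$ of degree $2w-4t$. As $Qy$ has type $1$, the class $y$ has type $0$. Therefore $\gamma\geq w-2t$.
\end{proof}

\begin{lemma}\label{divide}
Let $(f,g)$ be a linked pair.
\begin{enumerate}
\item If $\res(g)=0$, then $C\sim C'$.
\item If $\res(f)$ factors through a shift of $\F$, then $\alpha=\beta'$ and $\beta=\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case (\ref{Gysin}) gives $g=Qh$, with $h:C'\to C$ of degree zero. If $x$ has type $0$, then $Qhx$ has type $1$, so $hx$ has type $0$. Thus $h$ is local.

In the second case $f$ kills the torsion of $\Mh(C)$. If $x\in\Sh(C)$ has type $i\geq1$, then $\res(x)$ is torsion, so $\res(fx)=0$. Hence $fx=Qy$, where $y$ has type $i-1$ and degree $\deg x+1$. This gives $\beta'\geq\alpha$ and $\gamma'\geq\beta$. The map $g$ gives the opposite inequalities.
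\end{proof}

\section{Cobordisms between Dehn fillings}\label{fillings}

Fix a torus $\T$ with a basis $\mu,\lambda$ of $H_1(\T)$, oriented as the boundary of a knot exterior. The curve $p\mu+q\lambda$ has slope $p/q$. Fix also a spin structure $\spin$ on $\T$ that bounds, so that it is not the translation-invariant one. Three distinct slopes are \textit{increasing} if they occur in increasing cyclic order on $\mathbb R\cup\{\infty\}$.

A \textit{piece} is a compact connected oriented three-manifold $A$ with $\partial A=\T$ and $b_1(A)=1$, together with a spin$^c$ structure identified with $\spin$ along $\T$. The piece is \textit{spin} if these data come from a spin structure extending $\spin$. Its \textit{slope} is that of the kernel of $H_1(\T;\mathbb Q)\to H_1(A;\mathbb Q)$. If $A$ and $B$ have different slopes, then $A\cup\bar B$ is a spin$^c$ rational homology sphere. We denote its complex by $C(A,B)$.

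Given three pieces of distinct slopes, take the product of $\T$ with a hexagon and glue $A_0\times I$, $A_1\times I$, $A_2\times I$ along alternate sides. The result is a spin$^c$ cobordism $W(A_0,A_1,A_2)$, which is spin if the pieces are. It has $b_1=0$, Euler characteristic zero and three boundary components, so $b_2=1$. It induces a product
\[
C(A_0,A_1)\otimes C(A_1,A_2)\to C(A_0,A_2).
\]
For four pieces of distinct slopes this product is associative in $\D_{S^1}$. Indeed, the analogous manifold built on an octagon can be cut in two ways, and (P1) applies.

By Wall's theorem \cite{Wal}, the signature of $W(A_0,A_1,A_2)$ depends only on the cyclic order of the slopes. The cobordism is negative definite exactly when they are increasing. The sign is fixed by the slopes $(0,1,\infty)$, which give the $2$-handle cobordism from $S^3_1(K)$ to $S^3$ with a ball removed.

\medskip
We draw solid tori as lines, in a picture borrowed from \cite{HRW}. Identify $H^1(\T;\mathbb R)$ with the plane by $m\mapsto(x,y)=(m(\mu),-m(\lambda))$. A solid torus piece with oriented meridian $u$ is determined by its relative Chern number $c$ on the meridian disk. We represent it by the line
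\[
\{m: m(u)=c/2\},
\]
whose slope is the slope of the piece. Conjugation reflects the line through the origin. Changing the boundary identification by a gauge transformation translates the line by the corresponding element of $H^1(\T;\Z)$.

Choose $\xi\in\frac12H^1(\T;\Z)$ so that $2\xi$ reduces modulo $2$ to the difference between $\spin$ and the translation-invariant spin structure. The points of $\xi+H^1(\T;\Z)$ are the \textit{pegs}. Measuring $c$ against the invariant structure amounts to moving the origin to a peg. Measured in that way $c$ is odd, because the invariant structure does not extend over a disk. So the lines that represent pieces are those on which $m(u)\in\xi(u)+\frac12+\Z$. From now on a \textit{line} means one of these. Lines contain no pegs.

The spin solid tori are the lines through the origin. We call their slopes \textit{spin slopes}, and write $\ell_r$ for the one of slope $r$. Spin slopes fill two of the three nonzero classes modulo $2$, so they are dense.

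For lines $\ell,\ell'$ of different slopes, $\ell\cup\bar\ell'$ is a lens space or $S^3$. Thus $C(\ell,\ell')$ is a shift of $\F$. Let $e_{\ell,\ell'}$ be its generator.

\begin{lemma}\label{triangle}
If the slopes of $\ell,\ell',\ell''$ are increasing, then $e_{\ell,\ell'}\cdot e_{\ell',\ell''}=U^Ne_{\ell,\ell''}$, where $N$ is the number of pegs in the triangle bounded by the three lines.
\end{lemma}
\begin{proof}
The cobordism $W=W(\ell,\ell',\ell'')$ is negative definite, so by (P2) the formula holds for some $N$. Give the ends round metrics. The spectrum of each end is then a sphere, shifted by the index correction $n(Y,\spin,g)$ of \cite{Man1}. By (\ref{degree}) and the definition of that correction, $-N$ is the complex Atiyah--Patodi--Singer index of the Dirac operator on $W$. Cap off the ends by quotients of $B^4$, with positive scalar curvature and flat determinant connections. The caps have index zero, so $-N$ is the index on the resulting closed orbifold.

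Orient the meridians $u_0,u_1,u_2$ so that they satisfy a linear relation with positive coefficients. The orbifold is then the toric surface $X$ whose fan has these rays. Its orientation is opposite to the complex one, because $W$ is negative definite. Move the origin to a peg, and write the lines as $m(u_i)=k_i+\frac12$. Let $D_i$ be the toric divisors and $L=\mathcal O(\sum k_iD_i)$. The invariant section of $K_X^{-1}\otimes L^2$ has order $2k_i+1$ along $D_i$, so our spin$^c$ structure is the canonical one twisted by $L$. Therefore $N=\chi(X,L)$ \cite{Kaw}.

By \cite[Section 3.5]{Ful}, $h^0(L)$ counts the lattice points with $m(u_i)\leq k_i$ for all $i$, and $h^2(L)$ counts those with $m(u_i)>k_i$ for all $i$. Moreover $h^1(L)=0$, since any two rays are adjacent. The sum is the number of lattice points in the triangle.
\end{proof}

Now fix a piece $M$. For lines $\ell,\ell'$ whose slopes differ from each other and from that of $M$, let
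\[
F_{\ell,\ell'}:C(M,\ell)\to C(M,\ell')
\]
be multiplication by $e_{\ell,\ell'}$. In the situation of Lemma \ref{triangle}, associativity gives
\begin{equation}\label{compose}
F_{\ell',\ell''}\circ F_{\ell,\ell'}=U^NF_{\ell,\ell''}\qquad\text{in }\D_{S^1}.
\end{equation}
Let $v$ generate the image of $H^1(M;\Z)$ in $H^1(\T;\Z)$. The corresponding gauge transformation extends over $M$. Hence $C(M,\ell+v)\cong C(M,\ell)$, and translating both lines by $v$ does not change $F_{\ell,\ell'}$ up to isomorphism.

\begin{lemma}\label{far}
If $W(M,\ell,\ell')$ is positive definite, then $F_{\ell+nv,\ell'}=0$ for $|n|$ large.
\end{lemma}
\begin{proof}
Let $u$ be the meridian of $\ell$. Translation by $nv$ changes $c_1$ by $2n\,v(u)$ times the dual of the annulus swept out by the core of $\ell$. Here $v(u)\neq0$, because $M$ and $\ell$ have different slopes. A generator of $H_2(W;\mathbb Q)$ is built from the linear relation among the three slopes. It contains a nonzero multiple of the meridian disk of $\ell$, and so it pairs nontrivially with that annulus. Thus $c_1^2\to+\infty$ as $|n|\to\infty$, and the degree (\ref{degree}) tends to $+\infty$. The lens space generator has only finitely many possible degrees, and the source and target do not depend on $n$. Now apply Lemma \ref{algebra}.
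\end{proof}

\begin{prop}\label{pair}
Let $M$ be a spin piece of slope $\rho$, and let $r,s$ be spin slopes with $(\rho,r,s)$ increasing. Put $d=\frac14+2\delta(\ell_r\cup\bar\ell_s)$. Then $f=F_{\ell_r,\ell_s}$ and $g=F_{\ell_s,\ell_r}$ exhibit
\[
C(M,\ell_r)[d]\prec C(M,\ell_s).
\]
If $r$ is fixed and $s$ is sufficiently close to $r$, these two complexes are locally equivalent.
\end{prop}
\begin{proof}
The cobordisms defining $f$ and $g$ are spin, with $b^+=0$ and $b^+=1$ respectively. By (\ref{degree}) the maps have degrees $d$ and $-1-d$. By (P3) they form a linked pair after the shift.

Choose a line $\ell$ of slope $\tau$ with $(\rho,r,\tau)$ increasing. By Lemma \ref{far} we can translate it so that $F_{\ell,\ell_r}=0$. Let $s$ approach $r$ from the side of $\tau$. The triangle bounded by $\ell_s,\ell,\ell_r$ shrinks to a compact segment of $\ell_r$, so eventually it contains no pegs. Then (\ref{compose}) gives $\res(g)=F_{\ell,\ell_r}F_{\ell_s,\ell}=0$, and Lemma \ref{divide}(1) proves the last claim.

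For general $s$, choose a spin slope $s'$ between $r$ and $s$, so close to $r$ that $F_{\ell_{s'},\ell_r}=0$ in $\D_{S^1}$. The three spin lines are concurrent. Using (\ref{compose}) twice, we get
\[
\res(gf)=F_{\ell_s,\ell_r}F_{\ell_{s'},\ell_s}F_{\ell_r,\ell_{s'}}=F_{\ell_{s'},\ell_r}F_{\ell_r,\ell_{s'}}=0.\qedhere
\]
\end{proof}

For a knot $K\subset Y$ and a spin structure $\spin$ on its exterior, define
\[
C_r(K)=C(Y_r(K),\spin)\big[-2\delta(S^3_r(O),\spin)\big].
\]
The correction terms of this complex are $\alpha_r,\beta_r,\gamma_r,\delta_r$.

\begin{proof}[Proof of Theorem \ref{general}]
The exterior of $K$ has slope $0$, and the condition $1/r>1/s$ says that $(0,r,s)$ is increasing. The exterior of the unknot is $\ell_0$. Lemma \ref{triangle}, applied to the concurrent lines $\ell_0,\ell_r,\ell_s$, shows that the shift in Proposition \ref{pair} is
\[
d=2\delta(S^3_s(O),\spin)-2\delta(S^3_r(O),\spin).
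\]
Hence $C_r(K)\prec C_s(K)$, and Lemma \ref{interlace} applies. Comparing with the slope $\infty$ or $1$, where the filling is a homology sphere, shows that the invariants are integers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eventual}]
By orientation reversal we may assume $m>0$. Along each parity class of $m$, the three terms are non-increasing by Theorem \ref{general}. The numbers $\delta(Y_{1/m}(K))$ are bounded below in terms of $Y_0(K)$ \cite[Corollary 9.14]{OS1}. The last inequality of Theorem \ref{general}, with $s=\infty$ or $s=1$, then bounds $\gamma(Y_{1/m}(K))$ from below. So all three sequences stabilize.
\end{proof}

\section{Dehn surgery in an $L$-space}\label{Lsection}

Let $M$ be the exterior of a knot $K$ in an integral $L$-space $Y$, so that $v=(1,0)$. Both spin structures extend over the slope $0$, and only $\spin_0$ extends over $\infty$. The set of pegs is therefore
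\[
(\Z+\tfrac12)\times(\Z+\tfrac12)\ \text{ for }\spin_0,\qquad \Z\times(\Z+\tfrac12)\ \text{ for }\spin_1 .
\]
Put $j=1$ for $\spin_0$ and $j=\frac12$ for $\spin_1$. Then $\ell^\pm=\{x=\pm j\}$ are lines, and they are conjugate to each other. Both complexes $C(M,\ell^\pm)$ are isomorphic to $C(Y)\cong\F[2\delta(Y)]$, in a unique way.

The next proposition is the main step. It uses conjugation much as the knot involution is used to simplify the mapping cone in \cite{HHSZ}.

\begin{prop}\label{key}
Let $0<r<s<\infty$ be spin slopes. If the triangle
\[
\Delta=\{0\leq x\leq j,\ rx\leq y\leq sx\}
\]
contains no pegs, then $C_r(K)\sim C_s(K)$.
\end{prop}
\begin{proof}
By Lemma \ref{divide}(1), it suffices to show that $F_{\ell_s,\ell_r}=0$ in $\D_{S^1}$. For integers $n\geq0$, let $\ell(n)$ be the line $y=r(x+n)$, and set
\[
a_\pm=F_{\ell_s,\ell^\pm},\qquad b_n=F_{\ell^-,\ell(n)}.
\]

Since $Y$ is an $L$-space, $a_+$ and $a_-$ are classes in the Borel cohomology of $C(Y_s(K),\spin)$. They come from conjugate spin$^c$ structures on the same cobordism. By (P4), the conjugation action on this cohomology takes $a_-$ to $a_+$. That action is $\F[U]$-linear, because it sends $U$ to $-U=U$. Lemma \ref{algebra} therefore gives an endomorphism $\phi$ with
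\begin{equation}\label{conj}
a_+=a_-\circ\phi .
\end{equation}

Translation by $-2jv$ identifies $F_{\ell^+,\ell(n)}$ with $b_{n+2j}$. The slopes $(s,\infty,r)$ are increasing, so (\ref{compose}) gives
\[
b_na_-=U^{N_-}F_{\ell_s,\ell(n)},\qquad b_{n+2j}\,a_+=U^{N_+}F_{\ell_s,\ell(n)},
\]
where $N_\pm$ counts the pegs in the triangle $\Delta_\pm$ bounded by $\ell_s$, $\ell^\pm$ and $\ell(n)$. The lines $\ell_s$ and $\ell(n)$ meet at $x=rn/(s-r)\geq0$. If this value is at least $j$, then $\Delta_+\subset\Delta_-$. Otherwise $\Delta_+\subset\Delta$, so $N_+=0$. In both cases $N_+\leq N_-$. Together with (\ref{conj}), this yields
\[
b_{n+2j}\,a_-=0\quad\Longrightarrow\quad b_{n+2j}\,a_+=0\quad\Longrightarrow\quad b_na_-=0 .
\]

Up to translation, $b_n$ is $F_{\ell^-+nv,\ell_r}$. The slopes $(0,\infty,r)$ are not increasing, so $b_n=0$ for large $n$ by Lemma \ref{far}. Descending induction now gives $b_0a_-=0$. For $n=0$ the triangle $\Delta_-$ is $-\Delta$, which contains no pegs. Hence $F_{\ell_s,\ell_r}=b_0a_-=0$.
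\end{proof}

\begin{proof}[Proof of Theorem \ref{Lspace}]
For $\spin_1$, the triangle $\Delta$ never contains a peg. For $\spin_0$, it contains one exactly when an odd integer lies between $r$ and $s$, that is, when $k(r)\neq k(s)$. So Proposition \ref{key} proves (3).

The first sentence of (1) is Theorem \ref{general} with $s=\infty$ and $t=0$. For $Y=S^3$ we need $\delta_r=-V_{k(r)}(K)$. By (3) we may take $r=1/2$, or $r=2k$ with the spin$^c$ structure labelled $k$. In these cases the equality is \cite[Proposition 1.6]{NW}.

Now take $\spin_1$. By (3) and orientation reversal, the triple $(\alpha_r,\beta_r,\gamma_r)$ depends only on the sign of $r$. The triangle bounded by $\ell_1,\ell^+,\ell_{-1}$ has vertices $(0,0)$ and $(\frac12,\pm\frac12)$, and contains no pegs. By (\ref{compose}), the restriction of $F_{\ell_1,\ell_{-1}}$ to $S^1$ factors through $C(M,\ell^+)$, which is a shift of $\F$. Lemma \ref{divide}(2) gives $\alpha_1=\beta_{-1}$ and $\beta_1=\gamma_{-1}$. This proves (2).
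\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
The manifolds $S^3_{-1}(K)$ and $\overline{S^3_1(K)}$ are homology cobordant. Comparing their $\beta$ invariants gives $\theta_1=-\theta_2$. Since $\theta_1\geq\theta_2$, we have $\theta_2\leq0$.
\end{proof}

\section{Examples}\label{examples}

We first show that the error term in Theorem \ref{general} is needed.

\begin{example}\label{sharp}
Let $\Sigma=\Sigma(2,3,7)$. The $(+1)$- and $(-1)$-surgeries on the figure-eight knot are $\Sigma$ and $\bar\Sigma$, so $\Sigma$ is a $(1/2)$-surgery on a knot in $\bar\Sigma$. Thus $Y'=\Sigma\#\Sigma$ is a $(1/2)$-surgery on a knot in $Y=\Sigma\#\bar\Sigma$. All correction terms of $Y$ vanish, $\delta(Y')=0$, and we can take $t=1$. On the other hand $\gamma(Y')=-2$ by \cite{Sto2}. So the lower bound $w-2t$ is attained, and Lin's formula for $\gamma$ can fail even when $Y$ bounds a homology ball.
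\end{example}

From now on all knots lie in $S^3$ and carry $\spin_1$, and $\bar K$ is the mirror of $K$. On an integer surgery, $\spin_1$ is the spin$^c$ structure labelled $0$. By Theorem \ref{Lspace}, the complexes $C_r(K)$ define one local equivalence class $P(K)$ for $r>0$ and one class $N(K)$ for $r<0$. We have
\begin{equation}\label{PN}
\alpha(P(K))=\beta(N(K)),\qquad \beta(P(K))=\gamma(N(K)).
\end{equation}
By \cite{NW}, $\delta(P(K))=-V_0(K)\leq0$ and $\delta(N(K))=V_0(\bar K)$. We will also use that large surgeries on positive torus knots are $L$-spaces, and that $V_0$ vanishes on negative torus knots.

\begin{lemma}\label{sum}
Let $m,n$ be integers with $n<0$ and $m(m+n)>0$. Let $Z$ be the complex of $S^3_m(K_1)\#S^3_n(K_2)$, shifted by the two lens space terms, so that $Z\sim C_m(K_1)\otimes C_n(K_2)$. Then $C_{m+n}(K_1\#K_2)\prec Z$.
\end{lemma}
\begin{proof}
Slide one handle over the other in the trace of the split link $K_1\sqcup K_2$. This exhibits the trace of $K_1\#K_2$ inside it. The complement is a $2$-handle cobordism from $S^3_{m+n}(K_1\#K_2)$ to the connected sum, of signature $-1$. The sum of the two handle classes is characteristic and is represented in the smaller trace. So the cobordism is spin, and it induces $\spin_1$ on each surgery.

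Apply Proposition \ref{pair} to the exterior of the attaching circle. This gives the claim up to a shift that is independent of the knots. For two unknots both ends are $L$-spaces, so Lemma \ref{interlace} forces that shift to vanish.
\end{proof}

Write $K_{3,q}$ for the $(3,q)$-cable of $K$. The first part of the next lemma follows an argument of Wu \cite{Wu}, which was used in the involutive setting in \cite{HM}.

\begin{lemma}\label{cable}
Let $q=3c+1$ with $c\geq0$. Then:
\begin{enumerate}
\item $P(K_{3,q})\sim P(K)[-2c]$ and $N(K_{3,-q})\sim N(K)[2c]$;
\item $P(K)\otimes P(T_{3,-q})\leq P(K_{3,-q})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The winding number is odd, so $\spin_1$ on the exterior of the cable restricts to $\spin_1$ on the exterior $M$ of $K$. By \cite{Gor}, $S^3_{3q}(K_{3,q})$ is the connected sum of $S^3_{q/3}(K)$ and a lens space that is independent of $K$. So $P(K_{3,q})$ is $P(K)$ shifted by a constant. Taking $K=O$ shows that the constant is $-2V_0(T_{3,q})=-2c$. Passing to mirrors completes the proof of (1).

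For (2), write $S^3_1(K_{3,-q})=M\cup\bar E$. The spin piece $E$ does not depend on $K$ and has slope $1/9$. Also $\ell_0\cup\bar E=S^3_1(T_{3,-q})$. For a spin slope $0<r<1/9$, the cobordism $W(M,\ell_r,E)$ is spin and negative definite. Hence
\[
C(M,\ell_r)\otimes C(\ell_r,E)[\tfrac14]\leq C(M,E).
\]
For small $r$, apply the last part of Proposition \ref{pair} to the piece $E$ and the slopes $0,r$, and dualize. This gives
\[
C(\ell_r,E)[\tfrac14]\sim C(\ell_0,E)\big[-2\delta(S^3_r(O),\spin_1)\big].
\]
Substituting into the previous inequality proves (2).
\end{proof}

Our starting point is a family of knots studied in \cite{HHSZ,HHSZ2}. The next lemma collects what we need from their knot Floer complexes; we include a proof for convenience.

\begin{lemma}\label{HF}
For $a\geq1$ let $T=T_{2a,2a+1}$, $T'=T_{2a,4a+1}$, $J=T\#T$ and $L_a=T'\#\bar J$. Then
\[
2V_0(T)=a^2+a,\qquad V_0(T')=V_0(J)=a^2,\qquad V_0(L_a)=V_0(\bar L_a)=0 .
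\]
For $n\ll0$, the module $HF^-(S^3_n(\bar J),\spin_1)$ has no even torsion.
\end{lemma}
\begin{proof}
Let $p=2a$ and $R=\F[u,v]$. By \cite{OS3}, the knot Floer complex over $R$ of a positive torus knot is a staircase, that is, the two-step free resolution of a monomial ideal. The staircase $X$ of $T$ has steps $(i,p-i)$ for $1\leq i<p$. The staircase $X'$ of $T'$ has each of these steps twice. The ideal $I$ of $T$ is generated by
\[
m_i=u^{\binom{i+1}{2}}v^{\binom{p-i}{2}},\qquad 0\leq i<p .
\]
Both exponents are convex in $i$. Hence $I^2$ is generated by the monomials $m_i^2$ and $m_{i-1}m_i$, and so it is the ideal of $T'$.

Multiplication $I\otimes_R I\to I^2$ lifts to a chain map $X\otimes_R X\to X'$. Conversely, let $x_i$ be the generator of $X$ lying over $m_i$. The path $x_0\otimes x_0,\ x_0\otimes x_1,\ x_1\otimes x_1,\dots$ embeds $X'$ in $X\otimes_R X$. Both maps preserve gradings and become quasi-isomorphisms after inverting $u$ and $v$. Since $X\otimes_R X$ is the complex of $J$, we get $V_0(J)=V_0(T')$. Tensoring with dual complexes gives $V_0(L_a)=V_0(\bar L_a)=0$.

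For a staircase, $V_0$ is the least $k$ such that $(uv)^k$ lies in the ideal. This is $\binom{a+1}{2}$ for $I$. It is $a^2$ for $I^2$, whose middle generator is $m_{a-1}m_a=(uv)^{a^2}$.

Finally, $\mathrm{Tor}^R_i(I,I)=\mathrm{Tor}^R_{i+2}(R/I,R/I)=0$ for $i\geq1$. So the homology of $X\otimes_R X$ is $I\otimes_R I$, which lies in even degrees. By the large surgery formula \cite{OS2}, every homogeneous class in $HF^-(S^3_{-n}(J),\spin_1)$ is even. Dualizing over $\F[U]$ moves the torsion to the opposite parity.
\end{proof}

\begin{prop}\label{seed}
For even $a\geq2$, the class $P(L_a)$ has $(\alpha,\beta,\gamma)=(a,0,0)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{sum} to $\bar T\#\bar T$ with $m=n\ll0$. Here $Z$ is a shift of $\F$, and all its correction terms equal $2V_0(T)=a^2+a$. Since $\delta(N(\bar J))=a^2$ is even, Lemma \ref{interlace} shows that $N(\bar J)$ has correction terms $(a^2+a,\,a^2+a,\,a^2)$.

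Next apply Lemma \ref{sum} to $T'\#\bar J$ with $m>-n\gg0$. The summand $S^3_m(T')$ is an $L$-space, so $Z\sim N(\bar J)[-2a^2]$ has correction terms $(a,a,0)$. By Lemma \ref{HF} and the K\"unneth formula, $\Mh(Z)$ has no even torsion. As $\delta(P(L_a))=0$, Lemma \ref{interlace} with $t=0$ gives $\alpha(P(L_a))=a$ and $\gamma(P(L_a))=0$. Finally, by (\ref{PN}),
\[
0\leq\beta(P(L_a))=\gamma(N(L_a))\leq\delta(N(L_a))=V_0(\bar L_a)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{geography}]
The conditions are necessary, since the three terms have the same parity and $\gamma\leq\delta\leq0$. Conversely, put $a=A-B$, $b=B-C$ and $c=-C$. These are non-negative, and $a,b$ are even. Let $K=L_a$, or $K=O$ if $a=0$. By Proposition \ref{seed}, $P(K)$ has correction terms $(a,0,0)$.

Let $K'=K_{3,-3b-1}$. By Lemma \ref{cable}(1), $N(K')\sim N(K)[2b]$. Applying (\ref{PN}) to both knots gives
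\[
\alpha(P(K'))=a+b,\qquad\beta(P(K'))=b.
\]
To find $\gamma$, first apply Theorem \ref{general} to $T_{3,-3b-1}$ with $r=1$ and $s\ll0$ an integer. The $s$-surgery is an $L$-space with $\gamma_s=b$, and $\delta_1=0$. Since $b$ is even, $\gamma(P(T_{3,-3b-1}))=0$. Thus both factors on the left of Lemma \ref{cable}(2) receive a local map from $\F$, and so does $P(K')$. This gives $\gamma(P(K'))\geq0$, and hence $\gamma(P(K'))=0$.

We have shown that $P(K')$ has correction terms $(a+b,b,0)$. By Lemma \ref{cable}(1), the $(3,3c+1)$-cable of $K'$ realizes $(a+b-c,\,b-c,\,-c)=(A,B,C)$.

For the last assertion, suppose $C>0$. Then $(-C,-B,-A)$ is realized by some $S^3_1(K'')$, and so $S^3_{-1}(\bar K'')$ realizes $(A,B,C)$.
\end{proof}

\end{document}
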